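\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\s{\mathcal{S}}
\def\ii{\sqrt{-1}}
\def\ddb{\sqrt{-1}\,\partial\bar\partial}
\def\jy{\langle y\rangle}

\begin{document}

\title[Positive scalar curvature on the complex torus]{Complete K\"ahler metrics of positive scalar curvature on the complex torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract. A cohomology class on $(\C^*)^n$ contains a complete $T^n$-invariant K\"ahler metric of uniformly positive scalar curvature if and only if its square is nonzero. Such metrics therefore exist exactly when $n\ge4$. The metrics of Chen, Li and Sheng lie in the zero class, and we bound their inradius.}

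\vskip 0.1in

Positive scalar curvature is a strong restriction on a compact K\"ahler manifold. Yau showed that all plurigenera must vanish (\cite{Y1}), and Heier and Wong showed that a projective example must be uniruled (\cite{HW}). For recent work on the converse see \cite{SW}. Much less is known for complete metrics on open manifolds. Rotationally symmetric metrics on $\C^n$ have been studied in detail (\cite{HS}, \cite{HL}, \cite{Ta}). For torus invariant metrics the basic tool is the Abreu equation (\cite{Ab}, \cite{Do}).

By solving a degenerate Dirichlet problem for this equation, Chen, Li and Sheng \cite{CLS} constructed invariant K\"ahler metrics on the complex torus $(\C^*)^n$ whose scalar curvature is a prescribed function $K\ge k_0>0$. They expected these metrics to be incomplete. Their construction raises the question whether the complex torus has any complete K\"ahler metric of uniformly positive scalar curvature. Riemannian geometry gives an obstruction for $n=2$ (\cite{GL}) and none for $n\ge3$. Since $(\C^*)^n$ has logarithmic Kodaira dimension zero, the compact theory suggests that the answer is always no.

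We settle this question for invariant metrics, in every dimension and every cohomology class, with no assumption on the rest of the curvature or on the volume. The expectation of \cite{CLS} is correct. Nevertheless, complete examples exist as soon as $n\ge4$. Their torus action is not Hamiltonian, so they are not described by the Abreu equation. They come from Serre's observation that $(\C^*)^{2m}$ is an affine bundle over a compact complex torus (see \cite[Chapter VI]{Ha}).

Section \ref{sec1} sets up the equation and states the results. Section \ref{sec2} contains the basic estimates, and Section \ref{sec3} the construction of the metrics. The nonexistence part of the main theorem, which is the harder one, is proved in Section \ref{sec4}.

\section{Introduction}\label{sec1}

Write $(\C^*)^n=\C^n/2\pi\ii\,\mathbb Z^n$, with coordinates $z_j=x_j/2+\ii\,\theta_j$. A $T^n$-invariant K\"ahler form is
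$$\omega=\ii\sum H_{ij}(x)\,dz_i\wedge d\bar z_j ,$$
where $H$ is a positive Hermitian matrix with $\partial_kH_{ij}=\partial_iH_{kj}$. Taking real and imaginary parts of this condition gives
\begin{equation}\label{eq:H}
H=D^2f+\ii\,B>0 ,
\end{equation}
with $f$ a smooth convex function on $\R^n$ and $B$ a constant skew-symmetric matrix. On each orbit $\omega$ restricts to $-\sum B_{ij}d\theta_i\wedge d\theta_j$. So $B$ is the cohomology class of $\omega$, and $[\omega]^2\ne0$ if and only if ${\rm rank}\,B\ge4$.

Put $F=\log\det H$ and $(a^{ij})={\rm Re}\,H^{-1}$. For functions of $x$ let
$$Lu={\rm tr}_\omega\ddb u=\sum a^{ij}u_{ij},\qquad |\nabla u|^2=\sum a^{ij}u_iu_j .$$
The volume form is a constant multiple of $e^Fdx$, and $L$ is symmetric with respect to it. The scalar curvature (half of the Riemannian one) is
\begin{equation}\label{eq:S}
\s=-LF .
\end{equation}
The metric $\omega$ is complete if and only if the metric $(a^{ij})^{-1}$ on $\R^n$ is complete. For $B=0$ the latter is the Calabi metric $\sum f_{ij}dx_idx_j$, and \eqref{eq:S} is the Legendre transform of the Abreu equation.

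Completeness, finiteness of the volume and the scalar curvature depend only on the pair $(f,B)$. We may therefore make arbitrary real linear changes of the coordinates $x$, and do local computations on the cover $\C^n$.

Our main result is the following. It is proved in Sections \ref{sec3} and \ref{sec4}.

\begin{theorem}\label{thm1}
A class $\alpha\in H^2((\C^*)^n,\R)$ contains a complete $T^n$-invariant K\"ahler metric with $\inf\s>0$ if and only if $\alpha^2\neq0$. If $\alpha$ has rank $2m\ge4$, the metric can be chosen so that
\begin{itemize}
\item the volume is finite and $\s\ge1$;
\item $\displaystyle\sup\s\le\frac{m+3}{m-3}\,\inf\s$, provided $m\ge4$.
\end{itemize}
In particular, $(\C^*)^n$ has a complete invariant K\"ahler metric of uniformly positive scalar curvature if and only if $n\ge4$.
\end{theorem}

In the zero class the obstruction is local, and takes the form of a Myers theorem.

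\begin{theorem}\label{thm2}
Let $f$ be smooth on $\R^n$ with $D^2f>0$, and let $B=0$. Suppose that a closed ball of radius $R$ for the Calabi metric is compact, and that $\s\ge k_0>0$ on it. Then
$$R\le 3(n+2)/\sqrt{k_0}.$$
In particular, all the metrics of \cite[Theorem 1.1]{CLS} are incomplete.
\end{theorem}

Theorem \ref{thm1} also shows that the results of \cite{Y1} and \cite{HW} have no logarithmic analogue.

\begin{corollary}
For $0\le j\le n-4$ there is a smooth affine variety of dimension $n$ and logarithmic Kodaira dimension $j$ which carries a complete K\"ahler metric of finite volume with $\inf\s>0$. It admits no nonconstant morphism from the affine line.
\end{corollary}

{\bf Proof.} Take the product of $(\C^*)^{n-j}$ with $j$ copies of $\C\setminus\{0,1\}$, each with a large multiple of its hyperbolic metric. $\Box$

\begin{remark}\rm
The scalar curvature of our examples can be pinched as closely as we like in high dimensions, but we do not make it constant. We do not know whether a class with $\alpha^2\neq0$ contains a complete metric of constant positive scalar curvature. We also do not treat metrics on $(\C^*)^3$ which are not invariant.
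\end{remark}

\section{Basic estimates}\label{sec2}

The first lemma is the integration by parts behind Yau's $L^p$ Liouville theorem (\cite{Y2}), applied to a weighted holomorphic volume form. Unless another measure is indicated, integrals are taken with respect to $dx$.

\begin{lemma}\label{lem:gap}
Let $\psi$ be locally Lipschitz on an open set $\Omega\subset\R^n$, with $\s+L\psi\ge b$ in the weak sense for a constant $b$.
\begin{enumerate}
\item For every Lipschitz function $\chi$ with compact support in $\Omega$,
$$b\int\chi^2e^\psi\le\int|\nabla\chi|^2e^\psi .$$
If $\omega$ is complete and $\int_\Omega e^\psi<\infty$, this holds for every bounded locally Lipschitz function $\chi$ on $\R^n$ with support in $\Omega$.
\item Let $\omega$ be complete and $\Omega=\R^n$. Suppose that $\psi_1\le\psi_2$ both satisfy the hypothesis with the same $b<0$, and that $\int e^{\psi_2}<\infty$. Then
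$$\int|\nabla(\psi_2-\psi_1)|^2e^{\psi_1}\le 8|b|\int e^{\psi_2}.$$
\end{enumerate}
\end{lemma}

{\bf Proof.} Put $w=\psi-F$, so that $Lw\ge b$. Multiplying by $\chi^2e^w$ and integrating by parts against $e^Fdx$ gives
\begin{equation}\label{eq:cacc}
\int\chi^2\left(b+|\nabla w|^2\right)e^\psi\le2\int|\chi|\,|\nabla\chi|\,|\nabla w|\,e^\psi .
\end{equation}
The Schwarz inequality gives (1) for compactly supported $\chi$. If $\omega$ is complete, there are compactly supported functions $\beta_j\uparrow1$ with $|\nabla\beta_j|\le1/j$. Using $\chi\beta_j$ and letting $j\to\infty$ gives the rest of (1).

With $\chi=\beta_j$, \eqref{eq:cacc} gives in the limit $\int|\nabla(\psi_i-F)|^2e^{\psi_i}\le2|b|\int e^{\psi_i}$ for $i=1,2$. This implies (2). $\Box$

\vskip 0.1in
We shall use repeatedly that $\ddb\psi\ge-A\omega$ implies $L\psi\ge-nA$.

\vskip 0.1in
{\bf Proof of Theorem \ref{thm2}.} Normalize so that the center of the ball is $0$, $f(0)=0$ and $Df(0)=0$. Put $\epsilon=k_0/2n$. The measure $e^{-\epsilon f}dx$ is finite. Let $\nu$ be its normalization to a probability measure.

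Since $Lf=n$, Lemma \ref{lem:gap} applies with $\psi=-\epsilon f$ and $b=k_0/2$. Let $d$ be the distance to $0$, and let $a^2=k_0/8$. Following Agmon \cite{Ag}, take $\chi=(e^{-ad}-e^{-aR})_+$. Then $4\int\chi^2d\nu\le\int(\chi+e^{-aR})^2d\nu$, and so
\begin{equation}\label{eq:agmon}
\int\chi^2d\nu\le e^{-2aR}.
\end{equation}

Let $h=2(n+1)\epsilon^{-1}\log2$. Since $f(x)/2\ge f(x/2)$,
$$\nu\{f>h\}\le e^{-\epsilon h/2}\,2^n=1/2 .$$
Since $f(x)\le f(2x)$, the set $E=\{x: f(2x)\le h\}$ has $\nu(E)\ge2^{-n-1}$. For $x\in E$ put $g(t)=f(tx)$. Then
$$d(x)\le\int_0^1\sqrt{g''}\le\sqrt{g'(1)}\le\sqrt{g(2)}\le\sqrt h .$$
If $R>\sqrt h$, then \eqref{eq:agmon} gives $e^{a(R-\sqrt h)}\le1+2^{(n+1)/2}$. Hence in all cases
$$R\le\sqrt h+\frac{(n+3)\log2}{2a}\le \frac{3(n+2)}{\sqrt{k_0}}.\qquad\Box$$

\vskip 0.1in
Next we introduce coordinates adapted to $B$. Let $B_0$ be the skew-symmetric $2m\times2m$ matrix with diagonal blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. For $1\le a\le m$ put
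$$Z_a=z_{2a-1}+\ii\,z_{2a},\qquad W_a=z_{2a-1}-\ii\,z_{2a},\qquad y_a=x_{2a-1}+\ii\,x_{2a}.$$
Then $(Z,W)$ are holomorphic coordinates, $y=Z+\bar W$, and the matrix of $\ddb|W|^2$ in the coordinates $z$ is $I+\ii B_0$. Thus the pair $f=R|y|^2/2+u(y)$, $B=RB_0$ corresponds to the form
\begin{equation}\label{eq:form}
\ddb\left(R|W|^2+u(Z+\bar W)\right).
\end{equation}
In the coordinates $(Z,W)$ its matrix is
\begin{equation}\label{eq:block}
\begin{pmatrix}u_{a\bar b}&u_{ab}\\ u_{\bar a\bar b}&R\delta_{ab}+u_{\bar ab}\end{pmatrix},
\end{equation}
where the indices denote derivatives in $y$ and $\bar y$.

Suppose that $u$ is a function of $\sigma=\log|y|^2$, and put $V=R|y|^2$. At a point $y=(r,0,\dots,0)$ with $r>0$, the matrix \eqref{eq:block} splits into one block of the first type below and $m-1$ blocks of the second type:
\begin{equation}\label{eq:radial}
\frac1{r^2}\begin{pmatrix}u''&u''-u'\\u''-u'&u''+V\end{pmatrix},\qquad
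\frac1{r^2}\begin{pmatrix}u'&0\\0&u'+V\end{pmatrix}.
\end{equation}
In particular, when $m=1$,
\begin{equation}\label{eq:test}
u''\ge0,\quad u''(V+2u')\ge (u')^2\quad\Longrightarrow\quad R|W|^2+u\ \text{ is plurisubharmonic}.
\end{equation}

We also need two facts about a subharmonic function $u$ on $\C$ which is, up to a constant, the logarithmic potential of its Riesz measure $\mu$. Suppose that $\mu$ has finite mass $c$. Let $D(y,r)$ be the disc with center $y$ and radius $r$, and let $M(y,r)$ be the mean of $u$ over its boundary. Then
\begin{equation}\label{eq:means}
\frac{\partial M(y,r)}{\partial\log r}=\mu(D(y,r)),\qquad
|M(y,r)-M(0,r)|\le c\log2\quad\text{if }|y|\le r .
\end{equation}
The second statement holds because the mean of $\log|\cdot-y'|$ over $\partial D(y,r)$ is $\log\max(r,|y-y'|)$.

Now let $m=1$, and let $U$ be a smooth convex function on $\R^2$ with $\det D^2U>1$. Then
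$$\Phi_U=U(y)-|y|^2/2+|W|^2$$
is strictly plurisubharmonic on $\C^2$. We say that $U$ {\em admits a pole of order $\lambda$} if there are a point $z_0\in\C^2$ and a function $\Psi$, continuous on $\C^2\setminus\{z_0\}$, such that
\begin{itemize}
\item $\ddb\Psi$ dominates a continuous positive $(1,1)$-form;
\item $\Psi-\Phi_U$ is bounded above;
\item $\Psi=\lambda\log|z-z_0|^2+O(1)$ near $z_0$.
\end{itemize}
This property is unchanged if we add an affine function to $U$, or make an affine change of coordinates of determinant $1$. The proof of the next lemma uses the iteration over sections of Caffarelli and Li \cite{CL}.

\begin{lemma}\label{lem:plane}
Suppose that $U$ does not admit a pole of order $\lambda\ge1$. Then $U=q+u$, where $q$ is a convex quadratic polynomial with $\det D^2q=1$, the function $u$ is subharmonic for the flat metric $D^2q$, and
$$\lim_{y\to\infty}\frac{u(y)}{\log|y|}=c,\qquad 0<c\le C\lambda .$$
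Here $C$ is an absolute constant.
\end{lemma}

{\bf Proof.} We may assume $U(0)=0$ and $DU(0)=0$. For large $h$ let $\Sigma_h=\{U<h\}$, and let $a$ be its area. Note that $a\to\infty$ as $h\to\infty$. Let $g=g_h$ be the convex solution of
$$\det D^2g=1\ \text{ in }\Sigma_h,\qquad g=h\ \text{ on }\partial\Sigma_h .$$
By the comparison principle, $v=g-U\ge0$.

We use unimodular coordinates in which $\Sigma_h$ lies between two discs with radii comparable to $\sqrt a$. The following facts are standard (see \cite{Gu}). The depth $d=h-\min g$ is comparable to $a$. For fixed $t>0$, the set $\{g\le h-td\}$ has distance at least $C^{-1}\sqrt a$ from $\partial\Sigma_h$, and on this set
\begin{equation}\label{eq:pog}
C^{-1}I\le D^2g\le CI,\qquad |D^jg|\le C_j\,a^{1-j/2}.
\end{equation}
Let $y_0$ be the minimum point of $g$. Choose a disc $D=D(y_0,r_0)\subset\{g\le h-d/2\}$ with $r_0$ comparable to $\sqrt a$.

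\vskip 0.05in
(i) We claim that $\inf_Dv\le C\lambda$. For $N>0$ put
$$G=g+\frac Na(g-h)-1 .$$
Then $G<U$ near $\partial\Sigma_h$ and $G\ge g-CN-1$. Since $D^2g+\ii B_0\ge0$, we also have $D^2G+\ii B_0\ge\frac NaD^2g$.

Suppose that $v>CN+1$ on $D$, so that $G>U$ there. Let $\tilde U$ be $\max(U,G)$ on $\Sigma_h$ and $U$ elsewhere. Take a point $z_0$ over $y_0$, and a fixed cutoff function $\beta$ equal to $1$ near $0$ and supported in $[0,1/8]$. Put
$$\Psi=\Phi_U+(\tilde U-U)+\lambda\,\beta\left(\frac{|z-z_0|^2}{r_0^2}\right)\log\frac{|z-z_0|^2}{r_0^2}.$$
The last term is supported over $D$, and its complex Hessian is at least $-C\lambda I/a$. If $N$ is a large absolute multiple of $\lambda$, then $\Psi$ gives a pole of order $\lambda$. This contradiction proves the claim.

\vskip 0.05in
(ii) By the arithmetic-geometric mean inequality, $\sum g^{ij}v_{ij}\le0$. Since $\det D^2g=1$, this operator is of divergence form. By (i), \eqref{eq:pog} and the weak Harnack inequality \cite[Theorem 8.18]{GT},
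\begin{equation}\label{eq:avg}
\text{the average of $v$ over $\{g\le h-d/8\}$ is at most $C\lambda$.}
\end{equation}
The mean of $U$ over $D(y,r)$ is a convex function of $r$. Comparing the radii $0,r,2r$, we get on $\{g\le h-d/4\}$
$$v(y)\le C\lambda a/r^2+Cr^2 .$$
Taking $r=(\lambda a)^{1/4}$ gives $v\le C\sqrt{\lambda a}$ on this set.

So for large $h$ we have $U>U(y_0)$ on the curve $\{g=h-d/2\}$, and the minimum point $0$ of $U$ lies inside this curve. It follows that $d=h-O(\sqrt{\lambda a})$, that $a$ is comparable to $h$, and that $\Sigma_{2h/3}\subset\{g\le h-d/4\}$.

\vskip 0.05in
(iii) Since $\Sigma_h\subset\Sigma_{2h}\subset2\Sigma_h$, the coordinates chosen for $h$ and for $2h$ are comparable. By \eqref{eq:avg}, the average of $|g_h-g_{2h}|$ over $\Sigma_{2h/3}$ is at most $C\lambda$. The difference $g_h-g_{2h}$ solves a linear elliptic equation whose coefficients are controlled by \eqref{eq:pog}. Interior estimates give
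\begin{equation}\label{eq:iter}
\left(1-\frac{C\lambda}h\right)D^2g_h\le D^2g_{2h}\le\left(1+\frac{C\lambda}h\right)D^2g_h\qquad\text{on }\Sigma_{h/2}.
\end{equation}

Along $h=2^j$, therefore, $D^2g_h(0)$ converges to a matrix of determinant $1$. After one unimodular change of coordinates this matrix is $I$. From now on \eqref{eq:pog} holds in these fixed coordinates, so $D^3g_h=O(h^{-1/2})$ and $D^2g_h\to I$ pointwise. Iterating \eqref{eq:iter}, we obtain $|D^2g_h-I|\le C\lambda/h$ on $\Sigma_{h/2}$, a set which contains $D(0,C^{-1}\sqrt h)$.

Put $u_1=U-|y|^2/2$. We have $\Delta u_1>0$, because $\Delta U\ge2\sqrt{\det D^2U}$. By the above and \eqref{eq:avg}, for every large $r$ there is an affine function $\ell_r$ such that the average of $|u_1-\ell_r|$ over $D(0,r)$ is at most $C\lambda$. Hence the Riesz measure $\mu$ of $u_1$ has total mass $c\le C\lambda$. Comparing $\ell_r$ with $\ell_{2r}$ shows that the average of $|u_1|$ over $D(0,r)$ is $O(r)$. So $u_1$ differs from
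$$u(y)=\int\log\frac{|y-y'|}{1+|y'|}\,d\mu(y')$$
by a harmonic function of linear growth, that is, by an affine function.

\vskip 0.05in
(iv) Let $r=|y|\to\infty$. By \eqref{eq:means}, both $M(y,r)$ and $M(y,r/2)$ equal $(c+o(1))\log r$. Since $\mu(D(y,r/2))\to0$, so does $M(y,1)$. Finally, $M(y,t)+t^2/2$ is convex in $t\ge0$, because $U$ is convex. Thus
$$0\le M(y,1)-u(y)\le M(y,2)-M(y,1)+1\le c\log2+1 .$$
Hence $u(y)/\log|y|\to c$. $\Box$

\section{Construction of the metrics}\label{sec3}

The functions $W_a$ make $(\C^*)^{2m}$ an affine bundle over a compact complex torus, with fibre $\C^m$. We put a cusp metric of positive scalar curvature on the fibres, using the Calabi ansatz in the form given in \cite{HS}, and we make the base large.

Let $m\ge2$. Let $\varphi(\tau)$ be a polynomial which is positive on $(0,1)$, equals $\tau+O(\tau^2)$ at $0$, and vanishes to order $2$ or $3$ at $1$. Define $\rho(\sigma)$, where $\sigma=\log|y|^2$, by
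$$\rho'=\tau,\qquad \tau'=\varphi(\tau),\qquad 0<\tau<1 .$$
Near $y=0$, $\tau$ is $|y|^2$ times a positive analytic function of $|y|^2$. So $\rho$ is smooth and strictly plurisubharmonic on $\C^m$. As $\sigma\to\infty$ we have $1/\varphi=O(\sigma^2)$. For the metric $\ddb\rho$ on $\C^m$,
$$F_0=\log(\varphi\,\tau^{m-1})-m\sigma,\qquad L_0u=\frac{u''}\varphi+(m-1)\frac{u'}\tau$$
for radial functions $u$. Its scalar curvature is
\begin{equation}\label{eq:S0}
\s_0=-L_0F_0=\frac{m(m-1)}\tau-\tau^{1-m}\frac{d^2}{d\tau^2}\left(\tau^{m-1}\varphi\right).
\end{equation}

We use two profiles. For $\varphi=\tau(1-\tau)^3$,
$$\s_0=3m(m+1)-3(m+1)(m+2)\tau+(m+2)(m+3)\tau^2 .$$
The discriminant is $3(m+1)(m+2)(6-3m-m^2)$. It is negative for $m\ge2$, so $\inf\s_0>0$.

For $\varphi=\tau(1-\tau)(1-\tau^m)$,
$$\s_0=m(m+1)+2m\,\tau^{m-1}\left[(2m-1)(1-\tau)-2\tau\right].$$
Since $\tau^{m-1}(1-\tau)\le1/2m$, this gives
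\begin{equation}\label{eq:pinch}
m(m-3)\le\s_0\le m(m+3)-1 .
\end{equation}

\begin{prop}\label{prop:ex}
For large $R$ the form
$$\omega_R=\ddb\left(R|W|^2+\rho(Z+\bar W)\right)$$
is a complete invariant K\"ahler metric of finite volume on $(\C^*)^{2m}$, with $B=RB_0$. Its scalar curvature satisfies $\sup|\s-\s_0|=O(1/R)$.
\end{prop}

{\bf Proof.} On $\{|y|\le1\}$ we use \eqref{eq:block}. For large $R$ this matrix is positive. Its inverse differs from ${\rm diag}\left((\rho_{a\bar b})^{-1},0\right)$ by $O(1/R)$. The logarithm of its determinant differs from $m\log R+F_0$ by $O(1/R)$ in $C^2$. Hence $\s=\s_0+O(1/R)$ there.

On $\{|y|\ge1\}$ we use \eqref{eq:radial} and the symmetry $(Z,W)\mapsto(AZ,\bar AW)$, $A\in U(m)$. With $V=Re^\sigma$, put
$$p=\frac{2\tau-\tau^2/\varphi}V,\qquad q=\frac\tau V .$$
These functions and their first two $\sigma$-derivatives are $O(R^{-1}(1+\sigma)^2e^{-\sigma})$. The determinant of the first block in \eqref{eq:radial} is $r^{-4}\varphi V(1+p)$. So $\omega_R>0$ for large $R$, and
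$$F=F_0+\log(1+p)+(m-1)\log(1+q)+{\rm const}.$$
For a radial function $u$, taking the trace block by block gives
$$Lu=\frac{(V+2\tau)u''+2(\varphi-\tau)u'}{\varphi V(1+p)}+(m-1)\left(\frac1\tau+\frac1{\tau+V}\right)u' .$$
The coefficients of $L-L_0$ are $O(R^{-1}(1+\sigma)^4e^{-\sigma})$, those of $L_0$ are $O((1+\sigma)^2)$, and $F_0',F_0''$ are bounded. Thus $\s=\s_0+O(1/R)$ here as well.

The same formula shows that
$$|\nabla\sigma|^2=\frac{1+2q}{\varphi(1+p)}\le\frac2\varphi .$$
So $\int\sqrt\varphi\,d\sigma=\int d\tau/\sqrt\varphi$ has bounded gradient. It tends to infinity with $|y|$, since $\varphi$ vanishes to order at least $2$ at $1$. Hence $\omega_R$ is complete. Its volume is at most a multiple of $\int\varphi\,\tau^{m-1}d\sigma=1/m$. $\Box$

\vskip 0.1in
{\bf Proof of the existence part of Theorem \ref{thm1}.} Choose linear coordinates in which the matrix of $\alpha$ is $B_0\oplus0$, with $B_0$ of size $2m\ge4$. On the first $2m$ coordinates take $R^{-1}\omega_R$. Its class is $B_0$ and its scalar curvature is $R\s_0+O(1)$.

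On each remaining coordinate take $f''=1/(1+x^2)$. This metric is complete, has finite volume, and has scalar curvature $2(1-x^2)/(1+x^2)\in[-2,2]$.

The product lies in $\alpha$. It is complete, has finite volume, and has $\s=R\s_0+O(1)$. Use the first profile if $m\le3$ and the second if $m\ge4$. By \eqref{eq:pinch}, the assertions hold for large $R$. $\Box$

\section{Proof of Theorem \ref{thm1}}\label{sec4}

It remains to exclude the classes with $\alpha^2=0$. Rank zero is covered by Theorem \ref{thm2}. So suppose, for a contradiction, that $\omega$ is complete, $\s\ge1$, and $B$ has rank two.

Choose linear coordinates $x=(y,\eta)\in\C\times\R^k$, where $k=n-2$, in which $B=B_0\oplus0$. Put $\rho=f-|y|^2/2$, so that
$$\omega=\ddb\left(|W|^2+\rho\right).$$
Let $\mathcal P$ be the class of functions $u(y,\eta)$ such that $|W|^2+u$ is plurisubharmonic on $\C^n$. Then
\begin{equation}\label{eq:P}
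u\in\mathcal P\quad\Longrightarrow\quad\ddb(u-\rho)\ge-\omega .
\end{equation}

The proof has four steps. The first two show that $\rho$ grows logarithmically in $y$. The last two construct weights which violate Lemma \ref{lem:gap}.

\subsection{Step One}
Let $P\subset\R^k$ be the image of $\eta\mapsto D_\eta f(y,\eta)$. It is open and convex. It does not depend on $y$, because its support function is the recession function of $f$ in the $\eta$ directions. (If $k=0$, then $P$ is a point.) For $\xi\in P$ put
$$U_\xi(y)=\min_\eta\left(f(y,\eta)-\xi\cdot\eta\right).$$
This function is smooth in $y$ and concave in $\xi$, and
\begin{equation}\label{eq:leg}
f(y,\eta)=\sup_{\xi\in P}\left(U_\xi(y)+\xi\cdot\eta\right).
\end{equation}
The Hessian $D^2U_\xi$ is the Schur complement of $D^2_\eta f$ in $D^2f$. So \eqref{eq:H} gives $D^2U_\xi+\ii B_0>0$. In other words, $U_\xi$ is convex and $\det D^2U_\xi>1$.

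\begin{lemma}\label{lem:nopole}
No $U_\xi$ admits a pole of order $4n^2$.
\end{lemma}

{\bf Proof.} Suppose that $U_{\xi_0}$ does, with function $\Psi$ and point $z_0$. Complete $\xi_0$ to affinely independent points $\xi_0,\dots,\xi_k$ of $P$. Let $\bar\xi$ be the mean of the $\xi_j$, and $\bar U$ the mean of the $U_{\xi_j}$.

For each $y$ there is a point $\eta_0(y)$ with $(\xi_j-\bar\xi)\cdot\eta_0=\bar U-U_{\xi_j}$ for all $j$. By \eqref{eq:leg},
$$f-\bar\xi\cdot\eta\ge\bar U+\max_j(\xi_j-\bar\xi)\cdot(\eta-\eta_0).$$
With $\epsilon=1/2n$ it follows that
\begin{equation}\label{eq:fibre}
\int e^{-\epsilon(f-\bar\xi\cdot\eta)}d\eta\le Ce^{-\epsilon\bar U(y)},
\end{equation}
where $C$ does not depend on $y$.

Consider on $\C^2$ the weight
$$\phi=\frac\epsilon{k+1}\Big(\Psi+\sum_{j\ge1}\Phi_{U_{\xi_j}}\Big).$$
It satisfies $\phi\le\epsilon\Phi_{\bar U}+C$, and $e^{-\phi}\ge C^{-1}|z-z_0|^{-4}$ near $z_0$. The form $\ddb\phi$ dominates a continuous positive form.

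Let $\beta$ be a cutoff function equal to $1$ near $z_0$. H\"ormander's theorem (see \cite[Chapter VIII]{De}) gives a solution of $\bar\partial u=\bar\partial\beta$ with $\int|u|^2e^{-\phi}<\infty$. Necessarily $u(z_0)=0$. So $\Theta=\beta-u$ is a nonzero entire function with
\begin{equation}\label{eq:L2}
\int_{\C^2}|\Theta|^2e^{-\epsilon\Phi_{\bar U}}<\infty .
\end{equation}

Put
$$J(y)=\int_{\R^2}|\Theta|^2e^{-\epsilon|W|^2}d\theta_1d\theta_2 .$$
A translation changes $|W|^2$ by a pluriharmonic function. Therefore $Je^{\epsilon|W|^2}$ is an integral, over $\theta\in\R^2$, of squared moduli of entire functions. By \eqref{eq:L2} it is locally integrable, so it is the squared norm of a holomorphic map to $L^2(\R^2)$. It is positive, since $\Theta$ cannot vanish on a totally real plane. Hence $J$ is smooth and $\epsilon^{-1}\log J\in\mathcal P$.

Let $\psi=\log J-\epsilon(\rho-\bar\xi\cdot\eta)$. By \eqref{eq:P}, $\s+L\psi\ge1/2$. By \eqref{eq:fibre} and \eqref{eq:L2}, $\int e^\psi<\infty$. This contradicts Lemma \ref{lem:gap}(1) with $\chi=1$. $\Box$

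\subsection{Step Two}
By Lemmas \ref{lem:plane} and \ref{lem:nopole}, we can write $U_\xi=q_\xi+u_\xi$, where $u_\xi/\log|y|\to c(\xi)$ and $0<c(\xi)\le C(n)$.

We now use the concavity in $\xi$. It shows first that $D^2q_\xi$ is a concave matrix-valued function of $\xi$. Since its determinant is $1$, it is constant. Next it shows that the linear part of $q_\xi$ is affine in $\xi$. Finally it shows that $c(\xi)$ is concave, and hence continuous.

Make a unimodular change of $y$ and a shear $\eta\mapsto\eta-\Lambda y$, and subtract a linear function from $f$. These operations preserve $B$. Afterwards we may take $q_\xi=|y|^2/2$ for all $\xi$. We define $\rho$, $W$ and $\mathcal P$ in the new coordinates. Then
$$\rho=\sup_{\xi\in P}\left(u_\xi(y)+\xi\cdot\eta\right).$$

Put $c=\sup c(\xi)$. By the maximum principle,
$$u_\xi(y)\le\max_{|y'|\le1}u_\xi(y')+c\log^+|y| ,$$
and the same inequality follows for $\rho(\cdot,\eta)$. So $\rho(y,\eta)/\log|y|\to c$ for each $\eta$. Consequently $\rho(\cdot,\eta)$ is, up to a constant, the logarithmic potential of its Riesz measure $\mu_\eta$. This measure has a smooth positive density and total mass $c$. We write $M(y,r)$ for the circle means of $\rho(\cdot,\eta)$, and we may use \eqref{eq:means}.

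Define
$$\jy=(1+c+|y|^2)^{1/2},\qquad s(y)=\log\jy,\qquad s_0=s(0).$$
By \eqref{eq:test}, $c\,s(y)\in\mathcal P$. Taking suprema of affine functions, we see that
\begin{equation}\label{eq:comp}
\Gamma(s,\eta)\ \text{convex on }\{s\ge s_0\},\quad 0\le\partial_s\Gamma\le c\quad\Longrightarrow\quad\Gamma(s(y),\eta)\in\mathcal P .
\end{equation}

Fix $0<\gamma\le c/32$, and put
$$p=c-2\gamma,\qquad\delta=c/2 .$$
Choose $\xi_0\in P$ with $c(\xi_0)>c-\gamma$. Choose finitely many points of $P$ with the same property whose convex hull contains $\xi_0$ in its interior. After subtracting $\xi_0\cdot\eta$ from $f$ and adding a constant, these points give
\begin{equation}\label{eq:lower}
\rho(y,\eta)\ge(p+\gamma)\,s(y)+c_\gamma|\eta|
\end{equation}
for some $c_\gamma>0$.

From now on $C$ denotes constants which depend only on $n$ and $c$. In particular they do not depend on $\gamma$.

\subsection{Step Three}
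We construct the weights. Let $\bar\rho(s,\eta)=M(0,e^s)$. Restricting $|W|^2+\rho$ to $\{W=0\}$ shows that $\bar\rho$ is convex in $(s,\eta)$. Its slope $\partial_s\bar\rho=\mu_\eta(D(0,e^s))$ increases to $c$. For $s\ge s_0$ put
$$E(s,\eta)=\bar\rho-ps,\qquad E_0(\eta)=\min_{s\ge s_0}E(s,\eta),$$
$$\Gamma(s,\eta)=\min_{s_0\le t\le s}\left(\bar\rho(t,\eta)+\delta(s-t)\right),\qquad
v=\bar\rho-\Gamma=\int_{s_0}^s(\partial_s\bar\rho-\delta)_+ .$$
The functions $E_0$ and $\Gamma$ are convex. By \eqref{eq:lower}, $E\ge E_0\ge c_\gamma|\eta|$. We regard $\bar\rho$, $\Gamma$ and $v$ as functions on $\R^n$ by setting $s=s(y)$. By \eqref{eq:comp}, $\bar\rho$ and $\Gamma$ belong to $\mathcal P$.

Next we use a transform due to Kiselman (\cite{K1}, \cite{K2}):
$$\kappa(y,\eta)=\frac2\delta\,\inf_{r>0}\left(M(y,r)-\rho(y,\eta)-\delta\log r\right).$$
The infimum is attained at the unique radius $r=r(y,\eta)$ with $\mu_\eta(D(y,r))=\delta$. This radius is a smooth function, and it is $1$-Lipschitz in $y$. Thus
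\begin{equation}\label{eq:kappa}
\kappa=\frac{2N}\delta-2\log r,\qquad N=M(y,r)-\rho=\int_{D(y,r)}\log\frac r{|y-y'|}\,d\mu_\eta(y')\ge0 .
\end{equation}

The function $|W|^2+M(y,e^{{\rm Re}\,t})$ is plurisubharmonic in $(z,t)\in\C^n\times\C$. Indeed, it is an average of pull-backs of $|W|^2+\rho$ under the holomorphic translations $Z\mapsto Z+e^{t+\ii\vartheta}$. Kiselman's minimum principle \cite{K1} states that the infimum over $t$ of a plurisubharmonic function which is independent of ${\rm Im}\,t$ is plurisubharmonic. Hence $\rho+\delta\kappa/2\in\mathcal P$, and
\begin{equation}\label{eq:kpsh}
\ddb\kappa\ge-\frac2\delta\,\omega .
\end{equation}

Let $T$ be large. In particular, assume $T\ge2n+1+c+\min E_0$. Define
\begin{align*}
\psi_0&=-\Big(2-\frac pT\Big)\log|y|+\frac{8T}{|y|^2}-\frac\rho T\qquad\text{on }\Omega=\{|y|^2>8T\},\\
\psi_1&=\Big(1-\frac p{2T}\Big)\kappa-\frac\rho T+\frac{2\Gamma-2\rho}{16T},\\
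\psi_2&=\psi_1+\frac v{16T}=\Big(1-\frac p{2T}\Big)\kappa-\frac\rho T+\frac{\Gamma+\bar\rho-2\rho}{16T},\\
\chi&=\min\left(1,\ (v/T-1)_+\right).
\end{align*}
Since $v\le cs$, the support of $\chi$ lies in $\{s\ge T/c\}$. For large $T$ this set is contained in $\Omega$.

\begin{lemma}\label{lem:key}
If $\int e^{\psi_2}<\infty$, then $\displaystyle\int\chi^2e^{\psi_0}\le C\int e^{\psi_2}$.
\end{lemma}

{\bf Proof.} Let $u=\psi_0+\rho/T$, regarded as a function of $\sigma=\log|y|^2$. On $\Omega$ we have $-2\le u'\le0$ and $0<u''=8T/|y|^2\le1$. Therefore
$$u''\left(|y|^2/T+2u'\right)\ge8-4\ge(u')^2 .$$
By \eqref{eq:test}, $\ddb\psi_0\ge-\omega/T$, and so $\s+L\psi_0\ge1/2$ on $\Omega$. By \eqref{eq:lower}, $\int_\Omega e^{\psi_0}<\infty$. Lemma \ref{lem:gap}(1) gives
\begin{equation}\label{eq:g1}
\int\chi^2e^{\psi_0}\le2\int|\nabla\chi|^2e^{\psi_0}\le 512\int_{\{T\le v\le2T\}}|\nabla(\psi_2-\psi_1)|^2e^{\psi_0}.
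\end{equation}

On $\{T\le v\le2T\}$ we have $\partial_s\bar\rho>\delta$, that is, $\mu_\eta(D(0,\jy))>\delta$. So $r\le2\jy$, and \eqref{eq:kappa} gives $\kappa\ge-2\log|y|-C$. Moreover $\rho\le M(y,\jy)\le\bar\rho+C$ by \eqref{eq:means}, so that $\Gamma-\rho\ge-2T-C$. Hence $\psi_0\le\psi_1+C$ on this set.

By \eqref{eq:P} and \eqref{eq:kpsh}, $L\psi_1\ge-C$ and $L\psi_2\ge-C$ on $\R^n$. The lemma now follows from \eqref{eq:g1} and Lemma \ref{lem:gap}(2). $\Box$

\subsection{Step Four}
We estimate the two integrals of Lemma \ref{lem:key} separately on each slice $\{\eta={\rm const}\}$. The variable $\eta$ is omitted from the notation.

\begin{lemma}\label{lem:low}
For every $\eta$, $\displaystyle\int\chi^2e^{\psi_0}dy\ge\frac T{C\gamma}\,e^{-E_0/T}$.
\end{lemma}

{\bf Proof.} Let $s_1\ge s_0$ be the minimum point of $E$. For $s\ge s_1$ we have $p\le\partial_s\bar\rho\le c$. Therefore
$$v\ge\frac c4(s-s_1),\qquad E\le E_0+2\gamma(s-s_1).$$
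On the annulus $s_1+8T/c\le s(y)\le s_1+T/\gamma$ it follows that $\chi=1$ and $E\le E_0+2T$. By Jensen's inequality, the mean of $e^{-\rho/T}$ over a circle $\{|y|={\rm const}\}$ is at least $e^{-\bar\rho/T}$. So the mean of $e^{\psi_0}$ over such a circle in the annulus is at least $C^{-1}\jy^{-2}e^{-E_0/T}$.

The measure $\jy^{-2}dy$ pushes forward to $2\pi\,ds$, and the interval of values of $s$ has length at least $3T/(4\gamma)$. This proves the lemma. $\Box$

\begin{lemma}\label{lem:up}
For every $\eta$, $\displaystyle\int e^{\psi_2}dy\le CT\,e^{-E_0/16T}$.
\end{lemma}

{\bf Proof.} Put
$$\hat r=\max(r,\jy),\qquad\hat s=\log\hat r,\qquad d=\hat s-\log r\ge0 ,$$
and let $r_0=r(0,\eta)$. Since $|r-r_0|\le|y|$, the ratio of $\hat r$ to $\max(r_0,\jy)$ lies in $[1/2,2]$. The function $v(t)$ is $c$-Lipschitz and vanishes for $t\le\log r_0$. Hence
\begin{equation}\label{eq:u0}
v(\hat s)\le v(s)+C .
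\end{equation}

By \eqref{eq:means}, $M(y,r)\ge\bar\rho(\hat s)-cd-C$. Together with \eqref{eq:kappa} and the monotonicity of $\bar\rho$, this gives
\begin{align}
\rho+\frac p2\kappa&=M(y,r)-p\log r+\Big(\frac p\delta-1\Big)N\ \ge\ E(\hat s)-2\gamma d+\frac78N-C,\label{eq:u1}\\
\bar\rho(s)-\rho&\le N+cd+C.\label{eq:u2}
\end{align}
We also have
\begin{equation}\label{eq:u3}
\delta d\le E(\hat s)+C .
\end{equation}
This is clear if $d=0$. If $d>0$, then $\hat s=s$, and by \eqref{eq:means} and \eqref{eq:lower},
$$\delta d\le M(y,\hat r)-M(y,r)\le\bar\rho(s)+C-\rho\le E(s)+C .$$

Write
$$\psi_2=\kappa-\frac1T\Big(\rho+\frac p2\kappa\Big)+\frac{2(\bar\rho(s)-\rho)-v(s)}{16T},$$
and put $\epsilon=\delta/4T$. Note that $2\gamma+c/8\le3\delta/8$. By \eqref{eq:u0}, \eqref{eq:u1} and \eqref{eq:u2},
$$\psi_2\le\frac{2-\epsilon}\delta N-2\log r-\frac1T\Big(E(\hat s)-\frac38\delta d+\frac{v(\hat s)}{16}\Big)+C .$$
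Jensen's inequality for the probability measure $\delta^{-1}\mu_\eta$ on $D(y,r)$ gives
$$r^{-2}\exp\Big(\frac{2-\epsilon}\delta N\Big)\le\frac{r^{-\epsilon}}\delta\int|y-y'|^{\epsilon-2}d\mu_\eta(y').$$
Here $r^{-\epsilon}=\hat r^{-\epsilon}e^{\delta d/4T}$. Using \eqref{eq:u3} and $E\ge0$, we conclude that
\begin{equation}\label{eq:u4}
e^{\psi_2}\le C\,\hat r^{-\epsilon}\exp\Big(-\frac{E(\hat s)+v(\hat s)}{16T}\Big)\int|y-y'|^{\epsilon-2}d\mu_\eta(y').
\end{equation}

Let $s_*$ be the least $t\ge s_0$ at which $\partial_s\bar\rho\ge3c/4$. To the left of $s_*$ the slope of $E$ is at most $-c/8$. To the right of $s_*$ the slope of $v$ is at least $c/4$. So
$$E(t)+v(t)\ge E_0+\frac c8|t-s_*|\qquad(t\ge s_0).$$
Since $\mu_\eta$ has mass $c$, by \eqref{eq:u4} it suffices to prove that, for every $y'$,
\begin{equation}\label{eq:u5}
\int\hat r^{-\epsilon}\,|y-y'|^{\epsilon-2}\,e^{-c|\hat s-s_*|/128T}\,dy\le CT .
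\end{equation}

Consider first the set where $|y-y'|\le\hat r(y)/2$. Since $\hat r$ is $1$-Lipschitz, on this set $\hat r(y)$ is comparable to $\hat r(y')$ and $|y-y'|\le\hat r(y')$. Its contribution is therefore at most $C/\epsilon\le CT$.

On the complementary set the integrand is at most
$$C\max(r_0,\jy)^{-2}\,e^{-c|\hat s-s_*|/128T}.$$
The region $\jy\le r_0$ contributes at most $C$. In the region $\jy>r_0$ we have $|\hat s-s|\le\log2$, and the contribution is at most $C\int e^{-c|s-s_*|/128T}ds\le CT$. This proves \eqref{eq:u5}. $\Box$

\vskip 0.1in
Since $E_0\ge c_\gamma|\eta|$, Lemma \ref{lem:up} shows that $\int e^{\psi_2}<\infty$. Combining Lemmas \ref{lem:key}, \ref{lem:low} and \ref{lem:up}, we get
$$\int e^{-E_0/T}d\eta\le C\gamma\int e^{-E_0/16T}d\eta .$$
Translate $\eta$ so that the convex function $E_0$ attains its minimum at $0$. This minimum lies in $[0,T]$, so $E_0(\eta/16)\le E_0(\eta)/16+T$. Therefore
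$$\int e^{-E_0/16T}d\eta\le e\cdot16^k\int e^{-E_0/T}d\eta<\infty .$$
We obtain $1\le C\gamma$, where $C$ does not depend on $\gamma$. This is false for small $\gamma$. Hence no complete invariant metric with $\inf\s>0$ has ${\rm rank}\,B=2$, and Theorem \ref{thm1} is proved. $\Box$

\begin{thebibliography}{CLS}

\bibitem[Ab]{Ab} M. Abreu, {\em K\"ahler geometry of toric varieties and extremal metrics}, Internat. J. Math. 9 (1998), 641--651.

\bibitem[Ag]{Ag} S. Agmon, {\em Lectures on exponential decay of solutions of second-order elliptic equations}, Princeton University Press, 1982.

\bibitem[CL]{CL} L. Caffarelli and Y.Y. Li, {\em An extension to a theorem of J\"orgens, Calabi, and Pogorelov}, Comm. Pure Appl. Math. 56 (2003), 549--583.

\bibitem[CLS]{CLS} B. Chen, A.-M. Li and L. Sheng, {\em The K\"ahler metrics of constant scalar curvature on the complex torus}, arXiv:1008.2609.

\bibitem[De]{De} J.-P. Demailly, {\em Complex analytic and differential geometry}, Institut Fourier, 2012.

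\bibitem[Do]{Do} S. K. Donaldson, {\em Interior estimates for solutions of Abreu's equation}, Collect. Math. 56 (2005), 103--142.

\bibitem[GT]{GT} D. Gilbarg and N. S. Trudinger, {\em Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem[GL]{GL} M. Gromov and H. B. Lawson, {\em Positive scalar curvature and the Dirac operator on complete Riemannian manifolds}, Publ. Math. IH\'ES 58 (1983), 83--196.

\bibitem[Gu]{Gu} C. E. Guti\'errez, {\em The Monge--Amp\`ere equation}, 2nd ed., Birkh\"auser, 2016.

\bibitem[Ha]{Ha} R. Hartshorne, {\em Ample subvarieties of algebraic varieties}, Lecture Notes in Math. 156, Springer, 1970.

\bibitem[HL]{HL} W. He and J. Li, {\em Rotation invariant singular K\"ahler metrics with constant scalar curvature on $\C^n$}, arXiv:1808.03925.

\bibitem[HW]{HW} G. Heier and B. Wong, {\em Scalar curvature and uniruledness on projective manifolds}, Comm. Anal. Geom. 20 (2012), 751--764.

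\bibitem[HS]{HS} A. D. Hwang and M. A. Singer, {\em A momentum construction for circle-invariant K\"ahler metrics}, Trans. Amer. Math. Soc. 354 (2002), 2285--2325.

\bibitem[K1]{K1} C. O. Kiselman, {\em The partial Legendre transformation for plurisubharmonic functions}, Invent. Math. 49 (1978), 137--148.

\bibitem[K2]{K2} C. O. Kiselman, {\em Densit\'e des fonctions plurisousharmoniques}, Bull. Soc. Math. France 107 (1979), 295--304.

\bibitem[SW]{SW} Z. Sha and J. Wang, {\em Uniruledness and the sign of total scalar curvature}, arXiv:2609.26640.

\bibitem[Ta]{Ta} S. Taskent, {\em Rotationally symmetric extremal K\"ahler metrics on $\C^n$ and $\C^2\setminus\{0\}$}, arXiv:2105.14561.

\bibitem[Y1]{Y1} S.-T. Yau, {\em On the curvature of compact Hermitian manifolds}, Invent. Math. 25 (1974), 213--239.

\bibitem[Y2]{Y2} S.-T. Yau, {\em Some function-theoretic properties of complete Riemannian manifolds and their applications to geometry}, Indiana Univ. Math. J. 25 (1976), 659--670.

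\end{thebibliography}

\end{document}
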